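# The Dolbeault cohomology of solvmanifolds with arbitrary invariant complex structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=\Gamma\backslash G$ be a solvmanifold with any left-invariant complex structure. We prove that an explicit finite-dimensional complex computes the Dolbeault cohomology of $X$, unless an explicit linear form on the Lie algebra satisfies an integrality condition. This contains the recent theorem for nilmanifolds and Kasuya's theorem for semidirect products. It applies unconditionally to several new classes, and it reduces the $\partial\bar\partial$-lemma on every such solvmanifold to linear algebra. The exception is real: we find a six-dimensional solvmanifold whose invariant complex structures have unbounded Hodge numbers.

## 1. Introduction

Throughout, $G$ is a simply connected solvable Lie group with Lie algebra $\mathfrak g$, lattice $\Gamma$ and left-invariant complex structure $J$. The quotient $X=\Gamma\backslash G$ has complex dimension $n$.

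### Known results

The de Rham cohomology of every solvmanifold is computed by an explicit finite-dimensional complex. This is due to Kasuya [K2], extending theorems of Nomizu, Hattori and Mostow. For Dolbeault cohomology the best results are the following.

* **Nilmanifolds.** Invariant forms compute Dolbeault cohomology. After partial results, including [CF, CFGU, FRR], this conjecture was proved in 2026 by Hasegawa, Sillari and Tomassini [HST].
* **Holomorphic bundles over tori.** Kasuya [K1] treated groups $\mathbb C^k\ltimes N$, with $N$ nilpotent and the action semisimple and by holomorphic automorphisms. He discovered that invariant forms must be twisted by unitary characters. Extensions cover complex parallelizable solvmanifolds [K2], holomorphic Mostow fibrations when $J$ commutes with the semisimple part of $\mathrm{Ad}$ [CFK], and certain small deformations [AK].
* **Generalized Inoue surfaces.** Oeljeklaus–Toma manifolds are treated in [OT, K3], and Endo–Pajitnov manifolds in [OS].

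These results rest on a holomorphic fibration or on an explicit Stein universal cover. A general solvmanifold has neither, and its universal cover need not be Stein [Kan]. We make no structural assumption on $G$ or $J$.

### The model

We identify characters of $\mathfrak g$ with additive homomorphisms on $G$. Let $\alpha_1,\dots,\alpha_{2n}\colon\mathfrak g\to\mathbb C$ be the *roots*, that is, the weights of the adjoint representation, with multiplicity. Put
$$\Delta=\sum_j\mathbb Z\,\mathrm{Re}\,\alpha_j\subset\mathfrak g^*.$$
Let $\Xi$ be the set of homomorphisms $\lambda\colon G\to\mathbb R$ such that $\lambda(\Gamma)\subset2\pi\mathbb Z$ and $i\lambda-\sum_{j\in I}\alpha_j$ is holomorphic for some $I\subset\{1,\dots,2n\}$. The set $I$ determines $\lambda$, so $\Xi$ is finite. Following the idea of [K1], define
$$B^{p,q}=\bigoplus_{\lambda\in\Xi}e^{i\lambda}\,\Lambda^{p,q}\mathfrak g^*\subset A^{p,q}(X).$$
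This is a double complex. Since $G$ is unimodular, $\Xi=-\Xi$, so $B$ is stable under conjugation.

### Resonance

Let $N$ be the nilradical, $\mathfrak n$ its Lie algebra, and $\mathfrak g'=[\mathfrak g,\mathfrak g]\subset\mathfrak n$. The lattice $\Gamma\cap N$ gives $\mathfrak n$ a rational structure. Fix a flag
$$0=\mathfrak a_0\subset\mathfrak a_1\subset\dots\subset\mathfrak n$$
of rational ideals of $\mathfrak g$ whose successive quotients are semisimple $\mathfrak g$-modules. The socle series of $\mathfrak n$ is always such a flag, by (F1) below.

**Definition.** Let $\ell\in\mathfrak g^*$ with $\ell(\mathfrak g')\neq0$, and let $\mathfrak a$ be the first term of the flag with $\ell(\mathfrak a\cap\mathfrak g')\ne0$. We call $\ell$ *resonant* if

* **(R1)** $\ell([J\mathfrak a,\mathfrak a])=0$, and
* **(R2)** for some $g\in G$, we have $\ell(\mathrm{Ad}_g\log\gamma)\in2\pi\mathbb Z$ for all $\gamma\in\Gamma\cap\exp\mathfrak a$.

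A closed form, that is, one vanishing on $\mathfrak g'$, is never resonant.

### New results

**Theorem A.** *Suppose that no form $\beta\circ J$ with $\beta\in\frac12\Delta$ is resonant. Then the inclusion $B^{*,*}\subset A^{*,*}(X)$ induces isomorphisms in Dolbeault, Bott–Chern and Aeppli cohomology. Moreover $h^{p,q}(X)\le\binom np\binom nq$.*

Theorem 2.1 gives a version with coefficients in any homogeneous holomorphic vector bundle.

**Corollary B.** *The conclusion of Theorem A holds in each of the following cases.*

1. *$\mathrm{ad}(JY)$ has purely imaginary spectrum for every $Y\in\mathfrak g'$.*
2. *$\mathfrak g$ has an abelian ideal of codimension one.*
3. *$\mathfrak g=\mathbb R^k\ltimes\mathfrak n$, with $\mathfrak n$ abelian, the action semisimple, and $\mathfrak n+J\mathfrak n=\mathfrak g$.*
4. *In some basis of $\mathfrak g$, the structure constants, the matrix of $J$, and the coordinates of the elements of $\log(\Gamma\cap N)$ are algebraic numbers.*

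Case 1 holds whenever $\mathfrak g'$ lies in a $J$-invariant nilpotent ideal. It therefore contains the theorem of [HST], for which $B=\Lambda\mathfrak g_{\mathbb C}^*$. It also covers the manifolds of [K1, K2, CFK], without their hypotheses of semisimplicity or commutation, and every $J$ on every group with purely imaginary roots. Case 2 includes the Endo–Pajitnov manifolds. Case 3 includes the Oeljeklaus–Toma manifolds and the example of [Kan]. Case 4 is a solvable analogue of the Console–Fino theorem on rational complex structures.

**Corollary C.** *For every $(G,\Gamma,J)$, the manifold $X$ satisfies the $\partial\bar\partial$-lemma if and only if the finite-dimensional double complex $B$ does.*

**Theorem D.** *There is a completely solvable six-dimensional solvmanifold with a family of invariant complex structures $X_\omega$, where $\omega\in\mathbb C$ and $\mathrm{Re}\,\omega\ne0$, such that:*

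* *every $X_\omega$ has trivial canonical bundle;*
* *Theorem A applies for all but countably many values of $\mathrm{Re}\,\omega$;*
* *$\sup_\omega h^{1,1}(X_\omega)=\infty$.*

So no complex whose dimension is bounded in terms of $(G,\Gamma)$ can compute Dolbeault cohomology for all $J$. Complex dimension three is minimal here, because the Hodge numbers of surfaces are bounded by their Betti numbers. We do not claim that every resonance produces extra cohomology.

**Method.** We decompose $L^2(X)$ according to representations of $N$. On a piece where $[G,G]$ acts nontrivially, some ideal $\mathfrak a$ acts by multiplication operators $if(Y)$. The $(0,1)$-vector $JY-iY$ then acts as a skew-adjoint operator plus the real function $f(Y)$. Its Lie derivative is null-homotopic, so inverting it kills cohomology. There are two obstacles. Small denominators are controlled in §3 by integrability and a product formula. Exponential growth of the flow of $JY$ is removed in §5, where we show that its hyperbolic part is a symmetry with half-integral weights on cohomology.

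## 2. Reduction to representations of the nilradical

We use the following standard facts.

**(F1)** [R, Ch. III]. $\Gamma$ is cocompact, $\Gamma\cap N$ is a lattice in $N$, and $\Gamma N/N$ is a lattice in the vector group $G/N$. The Zariski closures of $\mathrm{Ad}\,G$ and $\mathrm{Ad}\,\Gamma$ in $GL(\mathfrak n_{\mathbb C})$ have the same unipotent radical. This radical is thus defined over $\mathbb Q$, and so is the socle series of $\mathfrak n$, which consists of its successive fixed spaces.

**(F2)** [CG, Chs. 1–4]. Irreducible unitary representations $\tau$ of a simply connected nilpotent group correspond to coadjoint orbits, compatibly with automorphisms. Fix a basis adapted to a complete flag of ideals. Each orbit meets a certain coordinate subspace in exactly one point, and $\tau$ is induced from the Vergne polarization at that point. In Malcev coordinates $\tau$ acts on $L^2(\mathbb R^d)$. Its Fréchet space of smooth vectors is $\mathcal S(\mathbb R^d)$, and the enveloping algebra maps onto the Weyl algebra of polynomial differential operators.

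**(F3)** [Di, §§4.6, 4.7, 6.2]. Let $\mathcal U$ be the complex enveloping algebra of a nilpotent Lie algebra. The kernel of $\tau$ in $\mathcal U$ determines the complexified orbit, hence $\tau$. If $\mathcal I\subset\mathcal U$ is prime, then inverting the nonzero central elements of $\mathcal U/\mathcal I$ gives a Weyl algebra over a field. Every derivation of that algebra which kills its centre is inner.

**(F4)** [DM]. A smooth vector in a Fréchet representation of a Lie group is a finite sum of vectors $\varphi*v$ with $\varphi\in C_c^\infty$. Consequently, passing to smooth vectors preserves short exact sequences of Fréchet representations.

Put $\zeta_Y=JY-iY$, so that $\mathfrak q:=\mathfrak g^{0,1}=\{\zeta_Y:Y\in\mathfrak g\}$. Integrability of $J$ gives
$$[\zeta_Y,\zeta_{Y'}]=\zeta_{Y*Y'},\qquad Y*Y':=[JY,Y']+[Y,JY'],\qquad J(Y*Y')\in\mathfrak g'.\tag{1}$$

A finite-dimensional $\mathfrak q$-module $V$ defines a homogeneous holomorphic bundle $\mathcal V$ on $X$. Its Dolbeault complex is the Chevalley–Eilenberg complex of $\mathfrak q$ with coefficients in $C^\infty(X)\otimes V$. The bundle $\Omega^p_X$ corresponds to $V=\Lambda^p(\mathfrak g_{\mathbb C}/\mathfrak q)^*$.

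For a character $\chi$ of $\mathfrak q$, put $\ell_\chi(Y)=-\mathrm{Re}\,\chi(\zeta_Y)$. Let $\mathcal T\subset C^\infty(X)$ be the span of the unitary characters of $G$ that are trivial on $\Gamma$.

**Theorem 2.1.** *Suppose that no form $\ell_\chi-\beta\circ J$ is resonant, where $\chi$ runs over the weights of $V$ and $\beta$ over $\frac12\Delta$. Then $H^*(\mathfrak q,\mathcal T\otimes V)\to H^*(X,\mathcal V)$ is an isomorphism.*

By Lie's theorem and the five lemma we may assume $V=\mathbb C_\chi$. Fix a Hermitian metric on the graded space $W=\Lambda^*\mathfrak q^*$. For any unitary representation of $G$ on a space $\mathcal H$, write $D$ for the Chevalley–Eilenberg differential on $\mathcal H^\infty\otimes W$ twisted by $\chi$. Both $D$ and its formal adjoint $D^*$ are fixed elements of $U(\mathfrak g_{\mathbb C})\otimes\mathrm{End}\,W$, and $D+D^*$ is elliptic on $G$. We call $u$ *harmonic* if $Du=D^*u=0$.

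The projection onto a closed $G$-invariant subspace $\mathcal H\subset L^2(X)$ preserves smoothness and commutes with $D$ and $D^*$. So Hodge theory on $X$ restricts to $\mathcal H^\infty\otimes W$.

The space $L^2(\Gamma\backslash\Gamma N)$ is the Hilbert sum of its $N$-isotypic components $E_\tau$, each of finite multiplicity, and $\Gamma N$ permutes them. Let $K\supset N$ be the stabilizer of $E_\tau$, and $\kappa$ its representation on $E_\tau$. Induction in stages gives
$$L^2(X)=\widehat{\bigoplus_{\tau\bmod\Gamma}}\ \mathcal H_\tau,\qquad\mathcal H_\tau=\mathrm{Ind}_K^G\,\kappa .$$
We view elements of $\mathcal H_\tau$ as functions $u\colon G\to E_\tau$ with $u(kg)=\kappa(k)u(g)$, square-integrable over the abelian group $K\backslash G$. The group $G$ acts by right translations $\rho$, and functions on $K\backslash G$ act by multiplication. For smooth $u$ and $z\in U(\mathfrak n_{\mathbb C})$,
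$$(\rho(z)u)(g)=\kappa(\mathrm{Ad}_gz)\,u(g).\tag{2}$$

**Proposition 2.2.** *If $\tau$ is nontrivial on $\mathfrak g'$ and $H^*(\mathfrak q,\mathcal H_\tau^\infty\otimes\mathbb C_\chi)\ne0$, then $\ell_\chi-\beta\circ J$ is resonant for some $\beta\in\frac12\Delta$.*

This implies Theorem 2.1. Under the hypothesis of that theorem, every harmonic form has coefficients in $L^2(X)^{[G,G]}$. This space is the Hilbert sum of the lines spanned by the characters in $\mathcal T$. The harmonic space is finite-dimensional and splits along these lines, so it lies in $\mathcal T\otimes W$ and represents the cohomology of both complexes.

Sections 3–6 prove Proposition 2.2. We fix $\tau$ as in its statement and write $\mathcal H=\mathcal H_\tau$ and $C=\mathcal H^\infty\otimes W$.

## 3. Integral orbits

Let $\mathfrak a=\mathfrak a_j$ be a term of the flag. Call $\xi\in\mathfrak a^*$ *integral* if it maps $\log(\Gamma\cap\exp\mathfrak a)$ into $2\pi\mathbb Z$.

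Let $\xi\neq0$ be integral and vanish on $\mathfrak a_{j-1}\cap\mathfrak g'$. Let $\Omega=\{\xi\circ\mathrm{Ad}_g:g\in G\}$ be its orbit, and $F\subset\mathfrak a^*$ the span of $\Omega$. The module $\mathfrak a/(\mathfrak a_{j-1}\cap\mathfrak g')$ embeds in $\mathfrak a/\mathfrak a_{j-1}\oplus\mathfrak g/\mathfrak g'$, so it is semisimple. Hence $\xi=\sum_\alpha\xi_\alpha$ is a sum of nonzero complex eigenvectors with distinct weights $\alpha$, and these form a basis of $F_{\mathbb C}$. Write $f=\sum f_\alpha\xi_\alpha$ for $f\in F$.

**Lemma 3.1.** *The orbit $\Omega$ is closed. There are rational numbers $c_\alpha>0$ such that $\mathrm{Nm}(f)=\prod|f_\alpha|^{c_\alpha}$ is $G$-invariant on $F$. In particular $\mathrm{Nm}=1$ on $\Omega$, and there are $c,m>0$ with $|f_\alpha|\ge c(1+|f|)^{-m}$ on $\Omega$ for every $\alpha$.*

*Proof.* The integral forms make up a discrete $\Gamma$-stable subgroup of $\mathfrak a^*$. So the $\Gamma$-orbit of $\xi$ is closed, and $\Omega$ is closed because $\Gamma$ is cocompact.

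The $\Gamma$-orbit of $\xi$ generates a $\Gamma$-stable lattice in its real span. Hence $\Gamma$ acts on this span with determinant $\pm1$. Its eigenvalues there are the distinct characters among the $e^\alpha|_\Gamma$, each occurring once. Let $1/c_\alpha$ be the number of weights that give the same character of $\Gamma$ as $\alpha$. Then $\sum c_\alpha\mathrm{Re}\,\alpha$ vanishes on $\Gamma$, hence on $G$. The lower bound follows from $\mathrm{Nm}=1$ by bounding the other factors above. ∎

Let $\mathfrak h=\bigcap\ker\alpha\supset\mathfrak n$ be the kernel of the action on $F$, and put
$$\mathfrak p=\{Y\in\mathfrak a:JY\in\mathfrak h\}.$$
By (1), $\mathfrak a*\mathfrak a\subset\mathfrak p$.

**Lemma 3.2.** *Let $\ell\in\mathfrak g^*$ vanish on $\mathfrak a*\mathfrak a$. Then either $\mathfrak p=\mathfrak a$ and $\ell|_{\mathfrak a}\in\Omega$, or there are $c,m>0$ with*
$$\big|(f-\ell)|_{\mathfrak p}\big|\ge c\,(1+|f|)^{-m}\qquad(f\in\Omega).\tag{3}$$

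*Proof.* Consider the affine space $\mathbb A=\{f\in F:f|_{\mathfrak p}=\ell|_{\mathfrak p}\}$. If it is empty, the left side of (3) is bounded below on $F$. If some coordinate $f_\alpha$ vanishes identically on $\mathbb A\ne\emptyset$, then $|f_\alpha|\le c'\,|(f-\ell)|_{\mathfrak p}|$ on $F$, and Lemma 3.1 gives (3).

Otherwise $\mathbb A$ contains points with $\mathrm{Nm}(f)\neq0$. Let $f$ be any such point. For $Y\in\mathfrak a$ and $Y'\in\mathfrak p$ we have $f([Y,JY'])=0$ and $Y*Y'\in\mathfrak p$. Therefore
$$f([JY,Y'])=f(Y*Y')=\ell(Y*Y')=0 .$$
So $Y\mapsto f\circ\mathrm{ad}(JY)$ maps $\mathfrak a$ into the tangent space of $\mathbb A$. Since all $f_\alpha\ne0$, its kernel is exactly $\mathfrak p$. But $\dim\mathbb A\le\dim\mathfrak a/\mathfrak p$. So the map is onto, and $\dim\mathbb A=\dim\mathfrak a/\mathfrak p$.

Thus $\mathbb A$ is tangent to the $G$-orbit at each point where $\mathrm{Nm}\ne0$. The continuous function $\mathrm{Nm}|_{\mathbb A}$ is then locally constant where it is nonzero, so it is a nonzero constant. On the other hand, $\mathrm{Nm}$ is unbounded on every line through $f$. So $\mathbb A$ is a point, $\mathfrak p=\mathfrak a$, and $\mathbb A=\{\ell|_{\mathfrak a}\}$. If this point is not in the closed set $\Omega$, then (3) holds. ∎

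We now attach such data to $\tau$. Let $\mathfrak a=\mathfrak a_j$ be the first term for which $\tau$ is nontrivial on $\mathfrak a\cap\mathfrak g'$. Since $\mathfrak n$ acts trivially on the semisimple quotient $\mathfrak a/\mathfrak a_{j-1}$, we have $[\mathfrak n,\mathfrak a]\subset\mathfrak a_{j-1}\cap\mathfrak g'$. By Schur's lemma, $\tau(\exp Y)=e^{i\xi(Y)}$ for $Y\in\mathfrak a$ and some $\xi\in\mathfrak a^*$.

The form $\xi$ vanishes on $\mathfrak a_{j-1}\cap\mathfrak g'$ but not on $\mathfrak a\cap\mathfrak g'$. It is integral, because $E_\tau$ contains a smooth function $v$ with $v(e)\ne0$, and $v(e)=v(\gamma)=e^{i\xi(\log\gamma)}v(e)$.

We use the notation $\Omega,F,\mathfrak p$ for this $\xi$. By (2),
$$\rho(Y)=i\,f(Y)\quad(Y\in\mathfrak a),\qquad\text{where } f\colon K\backslash G\to\Omega,\quad g\mapsto\xi\circ\mathrm{Ad}_g.\tag{4}$$
The annihilator $\mathfrak b\subset\mathfrak a$ of $F$ is an ideal of $\mathfrak g$ that acts trivially on $\mathcal H$. We write $G_1,N_1,K_1$ for the quotients of $G,N,K$ by $\exp\mathfrak b$, and $\mathfrak g_1,\mathfrak n_1$ for the Lie algebras of the first two.

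## 4. Two estimates for harmonic forms

**Lemma 4.1.** *For each $z\in U(\mathfrak g_{\mathbb C})$ there is a constant $c_z$ such that $\|\rho'(z)u\|\le c_z\|u\|$ for every harmonic $u$ in every unitary representation $\rho'$ of $G$.*

*Proof.* For a unit vector $v$, the $W$-valued function $g\mapsto\langle\rho'(g)u,v\rangle$ is bounded by $\|u\|$. It is killed by the fixed elliptic operator $D+D^*$ on $G$. Apply the interior elliptic estimate at the identity, and take the supremum over $v$. ∎

The next lemma is a decay estimate of Agmon type.

**Lemma 4.2.** *If $u\in C$ is harmonic and $b\colon G\to\mathbb R$ is a homomorphism vanishing on $K$, then $e^bu\in C$.*

*Proof.* For $\epsilon>0$ put $v_\epsilon=e^b(1+\epsilon e^b)^{-1}u\in C$. By the Leibniz rule,
$$(D+D^*)v_\epsilon=(1+\epsilon e^b)^{-1}Q\,v_\epsilon$$
for a fixed $Q\in\mathrm{End}\,W$. By Gårding's inequality and Rellich's theorem on $X$, the vectors $v_\epsilon/\|v_\epsilon\|$ are precompact in $L^2$.

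Suppose $\|v_\epsilon\|\to\infty$ as $\epsilon\to0$. Then these unit vectors tend to zero pointwise on $G$, which contradicts precompactness. So $v=e^bu$ lies in $L^2$ by monotone convergence. It is a weak solution of the elliptic equation $(D+D^*-Q)v=0$ on $X$, so it is smooth. ∎

## 5. A symmetry of the Dolbeault complex

By (1), $(\mathfrak p,*)$ is a real Lie algebra. Choose a Cartan subalgebra $\mathfrak c$ of it, so that
$$\mathfrak p=\mathfrak c+\mathfrak p*\mathfrak p .$$
The nilpotent algebra $\mathfrak c$ acts on $\mathfrak g_{\mathbb C}$ by the derivations $\mathrm{ad}\,\zeta_Y$, with weights $Y\mapsto\alpha_j(JY)$. For $Y\in\mathfrak c$, let $S_Y$ act on each generalized weight space by the real part of the weight.

The $S_Y$ are commuting derivations that depend linearly on $Y$. They preserve all ideals, and $S_Y\mathfrak q\subset[\mathfrak q,\mathfrak q]$. So the automorphisms $\sigma_Y=e^{S_Y}$ preserve $\mathfrak q$ and $\chi$.

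On $\mathfrak g_1$ the nilpotent operator $\mathrm{ad}\,Y$ commutes with $\mathrm{ad}\,JY$, because $[JY,Y]\in\mathfrak b$. Hence $S_Y$ induces on $\mathfrak g_1$ the hyperbolic part of the real Jordan decomposition of $\mathrm{ad}\,JY$. In particular, the induced derivation is **real**.

Thus $\sigma_Y$ acts on $G_1$, trivially on $G_1/N_1$. If $G_0\subset G_1$ is the connected subgroup fixed by all $\sigma_Y$, then $G_1=N_1G_0$.

**Lemma 5.1.** *For all $Y\in\mathfrak c$, $\tau\circ\sigma_Y\cong\tau$ as representations of $N_1$.*

*Proof.* Let $\mathcal U$ be the complex enveloping algebra of $\mathfrak n_1$. Put $\tau^g=\tau\circ\mathrm{Ad}_g$ and $\mathcal I=\bigcap_{g\in G}\ker\tau^g\subset\mathcal U$.

The ideal $\mathcal I$ is prime. Indeed, if $xy\in\mathcal I$, then for each $g$ one of $\tau^g(x),\tau^g(y)$ vanishes, since Weyl algebras are domains. By analyticity, one of them vanishes for all $g$.

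Let $\mathcal Z$ be the centre of $\mathcal U/\mathcal I$. Its elements act as scalars in each $\tau^g$. The algebra $\mathfrak g$ acts on $\mathcal Z$ locally finitely, through the abelian quotient $\mathfrak g/\mathfrak n$. As the hyperbolic part of $\mathrm{ad}\,JY$, the derivation $S_Y$ preserves $\mathcal I$ and commutes with this action on $\mathcal Z$.

*Step 1: $S_Y$ kills $\mathcal Z$.* Otherwise there is $0\ne z\in\mathcal Z$ with $\mathrm{Ad}_gz=e^{\alpha(g)}z$ for a character $\alpha$, and $S_Yz=sz$ with $s\in\mathbb R\setminus\{0\}$. Since $z\ne0$, the scalar $\tau(z)$ is nonzero. Since $K$ fixes the class of $\tau$, we get $e^\alpha|_K=1$. By (2), $\rho(z)$ is multiplication by $\tau(z)e^\alpha$.

Choose a harmonic $u\ne0$ in $C$, and put $\rho_t=\rho\circ\sigma_{tY}$. Precomposition of cochains with $\sigma_{tY}$ is an operator $\Phi_t\in GL(W)$ with $\|\Phi_t^{\pm1}\|\le c\,e^{c|t|}$. It is an isomorphism from the complex of $\rho$ to the complex of $\rho_t$. In particular, Hodge theory holds for $\rho_t$, being Hodge theory on $C$ for another metric on $W$.

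Let $u_t$ be the $\rho_t$-harmonic projection of $\Phi_tu$, and put $h_t=\Phi_t^{-1}u_t$. Then $h_t$ is cohomologous to $u$. We have $\rho_t(z^m)=e^{mst}\rho(z^m)$ and $\|u_t\|\le\|\Phi_tu\|$. So Lemma 4.1 gives
$$\|e^{m\,\mathrm{Re}\,\alpha}h_t\|\le c_m\,e^{2c|t|-mst}.$$
By Lemma 4.2, $e^{-m\,\mathrm{Re}\,\alpha}u\in L^2$. Therefore
$$\|u\|^2=\langle h_t,u\rangle\le c_m\,e^{2c|t|-mst}\,\|e^{-m\,\mathrm{Re}\,\alpha}u\| .$$
Take $m|s|>2c$ and let $st\to+\infty$. This gives $u=0$, a contradiction.

*Step 2.* By Step 1 and (F3), there are $0\ne z\in\mathcal Z$ and $w\in\mathcal U/\mathcal I$ with $z\,S_Y(x)=[w,x]$ for all $x$. Choose $g$ with $\tau^g(z)\ne0$. Then $S_Y$ preserves $\ker\tau^g$, so $\tau^g\circ\sigma_Y\cong\tau^g$ by (F3). On $N_1$, the automorphism $\sigma_Y$ commutes with conjugation by $g$ up to an inner automorphism. The lemma follows. ∎

Let $\mathfrak s=\{\hat Y:Y\in\mathfrak c\}$ be a copy of the vector space $\mathfrak c$, regarded as an abelian group and Lie algebra. Let $\hat Y$ act by $\sigma_Y$, or infinitesimally by $S_Y$. Form
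$$\hat G=G_1\rtimes\mathfrak s,\qquad\hat{\mathfrak q}=\mathfrak q\rtimes\mathfrak s_{\mathbb C}.$$
There is a natural homomorphism from $\hat{\mathfrak q}$ to the complexified Lie algebra of $\hat G$.

**Lemma 5.2.** *The representation $\rho$ extends to a unitary representation of $\hat G$ on $\mathcal H$. For the resulting action of $\mathfrak s$ on $H^*(C)$, every weight has the form $\hat Y\mapsto\beta(JY)$ with $\beta\in\frac12\Delta$.*

*Proof. Step 1: the action on $\tau$.* Choose a complete flag of ideals of $\mathfrak n_1$ with an adapted basis of $\mathfrak s$-eigenvectors. By Lemma 5.1, $\mathfrak s$ preserves the orbit of $\tau$. It also preserves the coordinate subspace in (F2). So it fixes their point of intersection and preserves the Vergne polarization there.

Take Malcev coordinates using the basis vectors. Then $\sigma_Y$ is implemented on $L^2(\mathbb R^d)$ by the unitary operator
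$$(U^0_Y\phi)(x)=e^{-\frac12\sum s_k}\,\phi(e^{-s_1}x_1,\dots,e^{-s_d}x_d),$$
where each $s_k$ is one of the numbers $\mathrm{Re}\,\alpha_j(JY)$.

Fix $Y$, and split $x=(x_+,x_-,x_0)$ according to the signs of the $s_k$. Put $r=\frac12\sum|s_k|$ and $\epsilon_k=e^{-t|s_k|}$. A change of variables gives
$$\langle U^0_{tY}\phi,\psi\rangle=e^{-rt}\int\phi(\epsilon_+x_+,x_-,x_0)\,\overline{\psi(x_+,\epsilon_-x_-,x_0)}\,dx .$$
For Schwartz functions we apply Taylor's formula at $(\epsilon_+,\epsilon_-)=0$. For every $R$ and all $t\ge0$ we obtain
$$\langle U^0_{tY}\phi,\psi\rangle=\sum_{a<R}c_a(\phi,\psi)\,e^{-at}+O(e^{-Rt}),\qquad a\in r+\sum_k\mathbb Z_{\geq0}|s_k|.\tag{5}$$
The sum is finite. The coefficients and the error constant are bounded by products of Schwartz seminorms of $\phi$ and $\psi$. The leading coefficient $c_r$ is not identically zero.

*Step 2: the action on $\mathcal H$.* Write $E_\tau=L^2(\mathbb R^d)\otimes\mathbb C^m$, with $U_Y^0$ acting on the first factor. Let $k\in K_1\cap G_0$. By Schur's lemma $\kappa(k)=A\otimes A'$, where $A$ is unitary and preserves $\mathcal S(\mathbb R^d)$.

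Conjugation by $k$ commutes with $\sigma_{tY}$. Hence $AU^0_{tY}A^{-1}=e^{ict}U^0_{tY}$ for some real $c$. By (5), the Schwartz matrix coefficients of both $e^{rt}U^0_{tY}$ and $e^{rt}AU^0_{tY}A^{-1}$ converge as $t\to\infty$, and not all limits vanish. So $c=0$.

Since $K_1=N_1(K_1\cap G_0)$, it follows that $U_Y^0\kappa(k)(U_Y^0)^{-1}=\kappa(\sigma_Yk)$ for all $k\in K_1$. The formula
$$(U_Yu)(g)=U^0_Y\,u(\sigma_Y^{-1}g)$$
therefore defines the required extension. The group $\mathfrak s$ acts continuously on $C$ by the chain maps $\tilde U_Y=U_Y\otimes(\sigma_Y^{-1})^*$.

*Step 3: the weights.* Choose elements of the Lie algebra of $G_0$ that project to a basis of $G/N$, the first of which form a $\mathbb Z$-basis of $K/N$. Exponentiate their linear combinations, with these first coefficients in $[0,1)$. This gives a fundamental domain $\mathcal F\subset G_0$ for $K\backslash G$. The remaining coefficients $b_i$ are homomorphisms vanishing on $K$, and $\|\mathrm{Ad}_g^{-1}\|\le c\,e^{c\sum|b_i(g)|}$ on $\mathcal F$.

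Let $u\in C$ be harmonic. By (2), $\kappa(z)u(g)=(\rho(\mathrm{Ad}_g^{-1}z)u)(g)$. Lemma 4.2 then shows that every Schwartz seminorm of $u(g)$ is square-integrable over $\mathcal F$. On $\mathcal F$ we have $(U_Yu)(g)=U_Y^0u(g)$, so we may integrate (5).

The action of $\mathfrak s$ on $W$ is diagonalizable with weights in $\Delta\circ J$. Hence, for every $R$, the function $\langle\tilde U_{tY}u,u\rangle$ is, up to $O(e^{-Rt})$, a finite linear combination of exponentials $e^{t\beta(JY)}$ with $\beta\in\frac12\Delta$.

Now let $[u]\ne0$ be an eigenvector of $\mathfrak s$ with weight $\delta$. Since $u$ is orthogonal to exact forms,
$$\langle\tilde U_{tY}u,u\rangle=e^{t\delta(\hat Y)}\|u\|^2.$$
So for each $Y$ there is $\beta\in\frac12\Delta$ with $\delta(\hat Y)=\beta(JY)$. A finite-dimensional real vector space is not a countable union of proper subspaces, so a single $\beta$ works for all $Y$. ∎

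## 6. Proof of Proposition 2.2

The space $H^*(C)$ is nonzero and finite-dimensional, so $\mathfrak s$ has a weight on it. Write this weight as $\beta\circ J$ with $\beta\in\frac12\Delta$, and put
$$\ell=\ell_\chi-\beta\circ J.$$
Extend $\chi$ to a character $\hat\chi$ of $\hat{\mathfrak q}$ by $\hat\chi(\hat Y)=-\beta(JY)$. Let $\hat{\mathcal H}^\infty$ be the space of $\hat G$-smooth vectors. Let $\hat C$ be the Chevalley–Eilenberg complex of $\hat{\mathfrak q}$ with coefficients in $\hat{\mathcal H}^\infty\otimes\mathbb C_{\hat\chi}$.

**The complex $\hat C$ has nonzero cohomology.** The $\mathfrak s$-smooth vectors in $C$ form the subcomplex $\hat{\mathcal H}^\infty\otimes W$. Since $D$ has closed range on $C$, (F4) shows that this subcomplex has cohomology $H^*(C)$. The Hochschild–Serre spectral sequence for the ideal $\mathfrak q\subset\hat{\mathfrak q}$ therefore has
$$E_2^{a,b}=H^a\big(\mathfrak s_{\mathbb C},\,H^b(C)\otimes\mathbb C_{-\beta\circ J}\big).$$
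Take the least $b$ for which $\beta\circ J$ is a weight of $H^b(C)$. The lower rows vanish, so $E_2^{0,b}\ne0$ survives.

By (1), $\ell$ vanishes on $\mathfrak a*\mathfrak a$, so Lemma 3.2 applies. Suppose that $\mathfrak p=\mathfrak a$ and $\ell|_{\mathfrak a}\in\Omega$. Then $\mathfrak a$ is the first term of the flag with $\ell(\mathfrak a\cap\mathfrak g')\ne0$, and (R1) and (R2) hold. So $\ell$ is resonant, as required. It remains to exclude the other alternative.

**If (3) holds, then $\hat C$ is acyclic.** Choose a spanning set $Y_1,\dots,Y_e$ of $\mathfrak p$, stable under $Y\mapsto-Y$, with each element in $\mathfrak c$ or in $\mathfrak p*\mathfrak p$. Define
$$(\eta_i,T_i)=\begin{cases}(\zeta_{Y_i}-\hat Y_i,\ \ JY_i-\hat Y_i)&\text{if }Y_i\in\mathfrak c,\\ (\zeta_{Y_i},\ \ JY_i)&\text{otherwise.}\end{cases}$$
Here $\eta_i\in\hat{\mathfrak q}$, and $T_i$ lies in the real Lie algebra of $\hat G$.

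Both $\mathrm{ad}\,\eta_i$ and $\mathrm{ad}\,T_i$ have purely imaginary spectrum. In the first case this follows from the definition of $S_Y$. In the second case it holds because $\eta_i\in[\mathfrak q,\mathfrak q]$ and $JY_i\in\mathfrak g'$. In both cases $\mathrm{Re}\,\hat\chi(\eta_i)=-\ell(Y_i)$.

By (4), the Lie derivative along $\eta_i$ on $\hat C$ is therefore
$$L_i=\rho(T_i)+a_i+\theta_i,\qquad a_i=(f-\ell)(Y_i),$$
where $\theta_i$ is a constant matrix with purely imaginary spectrum. The element $T_i$ centralizes $\mathfrak a/\mathfrak b$, so $\rho(\exp tT_i)$ commutes with all functions of $f$. By Cartan's formula, contraction with $\eta_i$ is a null-homotopy of $L_i$.

Call a smooth function on $\Omega$ *tempered* if it and each of its iterated derivatives along $\mathfrak g$ are bounded by polynomials in $|f|$. By (4), polynomials in $f$ act as elements of the enveloping algebra. So tempered functions act continuously on $\hat{\mathcal H}^\infty$.

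Put $|a|=(\sum a_i^2)^{1/2}$. By (3), $1/|a|$ is tempered. At every point, $\max_ia_i\ge|a|/\sqrt e$. Applying a cutoff function to the $a_i/|a|$ and normalizing, we get a tempered partition of unity $\varphi_i$ supported in the closed sets
$$\Omega_i=\{f\in\Omega:\ a_i\ge|a|/(2\sqrt e)\}.$$
For a closed set $\Omega'\subset\Omega$, let $\hat C(\Omega')$ be the subcomplex of cochains supported in $f^{-1}(\Omega')$.

We claim that $\hat C(\Omega')$ is acyclic if $\Omega'\subset\Omega_i$. For $u\in\hat C(\Omega')$ and $t\ge0$ put
$$P_tu=e^{-ta_i}\,e^{-t\theta_i}\,\rho(\exp(-tT_i))\,u .$$
The last two factors grow at most polynomially in $t$ in every Sobolev norm, because $\theta_i$ and $\mathrm{ad}\,T_i$ have imaginary spectrum. On a neighbourhood of $\Omega_i$, (3) gives $a_i\ge c(1+|f|)^{-m}$. So there, for every $k$, each derivative of $e^{-ta_i}$ is bounded by $(1+t)^{-k}$ times a polynomial in $|f|$.

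Hence $P_tu$ decays faster than every power of $t$ in the Fréchet space $\hat C(\Omega')$. Since $\frac d{dt}P_t=-L_iP_t=-P_tL_i$, the operator $\int_0^\infty P_t\,dt$ inverts $L_i$ on this subcomplex. Contraction preserves supports, so $L_i$ is both invertible and null-homotopic there. This proves the claim.

Finally, consider the finite Mayer–Vietoris sequence
$$\cdots\to\bigoplus_{i<j}\hat C(\Omega_i\cap\Omega_j)\to\bigoplus_i\hat C(\Omega_i)\to\hat C\to0.$$
It is exact, since the $\varphi_i$ give the usual contraction in each degree. All terms before $\hat C$ are acyclic, so $\hat C$ is acyclic.

This proves Proposition 2.2, and with it Theorem 2.1. ∎

## 7. Proofs of Theorem A and its corollaries

**Proof of Theorem A.** Each weight $\chi$ of $V=\Lambda^p(\mathfrak g_{\mathbb C}/\mathfrak q)^*$ is minus a sum of roots. So $\ell_\chi$ agrees on $\mathfrak n$ with an element of $\Delta\circ J$. Resonance depends only on the restriction to $\mathfrak n$. By Theorem 2.1, the complex $\mathcal T\otimes\Lambda^{*,*}\mathfrak g^*$ therefore computes Dolbeault cohomology.

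For $\zeta\in\mathfrak q$, the Lie derivative $L_\zeta$ of this Chevalley–Eilenberg complex is null-homotopic. On $e^{i\lambda}\Lambda^{p,q}\mathfrak g^*$ its eigenvalues have the form $(i\lambda-\sum_{j\in I}\alpha_j)(\zeta)$. If $\lambda\notin\Xi$, they are all nonzero for generic $\zeta$, so this summand is acyclic. This gives the Dolbeault isomorphism.

Next choose $\zeta$ so that the numbers $\lambda(\zeta)$, $\lambda\in\Xi$, are distinct. The generalized kernel of $L_\zeta$ carries all the cohomology, and its dimension in $B^{p,q}$ is at most $\dim\Lambda^{p,q}\mathfrak g^*$. This gives the bound on $h^{p,q}$.

The double complex $A^{*,*}(X)$ is the direct sum of $B$ and its orthogonal complement. The complement is $\bar\partial$-acyclic, and by conjugation it is $\partial$-acyclic. It is therefore a direct sum of squares [St], and has zero Bott–Chern and Aeppli cohomology. ∎

**Proof of Corollary B.** Let $\ell=\beta\circ J$ with $\beta\in\frac12\Delta$. We show that $\ell$ is not resonant.

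*Case 1.* The form $\ell$ is closed.

*Case 2.* By Case 1 we may assume that $\mathfrak n$ is abelian of codimension one. Then $\mathfrak g=\mathfrak n+J\mathfrak n$ and $\mathfrak g'=[\mathfrak g,\mathfrak n]$. For $Y\in\mathfrak n$ and $Y'\in\mathfrak n\cap J\mathfrak n$, (1) gives $[JY,Y']=Y*Y'\in\mathfrak n\cap J\mathfrak n$. So $\mathfrak n\cap J\mathfrak n$ is an ideal. It has codimension one in $\mathfrak n$, and $\ell$ vanishes on it.

If $\ell$ is not closed, $G$ therefore scales $\ell|_{\mathfrak n}$ by a nontrivial positive character. Then the orbit of the nonzero form $\ell|_{\mathfrak a}$ is not closed, and (R2) would contradict Lemma 3.1.

*Case 3.* Use the flag $0\subset\mathfrak n$. Since $[J\mathfrak n,\mathfrak n]=\mathfrak g'$, condition (R1) would force $\ell$ to be closed.

*Case 4.* Suppose that $\ell$ is resonant, so that $\ell|_{\mathfrak a}=\sum f_\alpha\xi_\alpha$ lies in the orbit of an integral form $\xi$. The roots are defined over $\overline{\mathbb Q}$. Hence so are $\ell|_{\mathfrak a}$, $\xi/2\pi$, and their weight components. Thus each $2\pi f_\alpha$ is algebraic. Lemma 3.1 gives
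$$\prod|2\pi f_\alpha|^{c_\alpha}=(2\pi)^{\sum c_\alpha}$$
with rational $c_\alpha>0$. This contradicts the transcendence of $\pi$. ∎

**Proof of Corollary C.** If $X$ satisfies the $\partial\bar\partial$-lemma, then so does the direct summand $B$.

Conversely, suppose that $B$ does, and let $\beta\in\frac12\Delta$. The form $\beta\circ J$ is proportional to $\beta$ on $\mathfrak g^{0,1}$ and on $\mathfrak g^{1,0}$, so $d(\beta\circ J)$ has type $(1,1)$. Hence $d(\beta\circ J)=\partial\bar\partial\phi$ for some $\phi\in B^{0,0}$. Taking the component with $\lambda=0$ gives $d(\beta\circ J)=0$.

So Theorem A applies. The complement of $B$ is then a sum of squares, and it satisfies the $\partial\bar\partial$-lemma too. ∎

## 8. Proof of Theorem D

**The manifolds.** On $\mathbb C^2$ consider the Hermitian form $h(z,a)=i(z_1\bar a_2-z_2\bar a_1)$. It has signature $(1,1)$ and is $SL_2(\mathbb R)$-invariant. Its imaginary part is integral and unimodular on $\Lambda=\mathbb Z[i]^2$.

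The five-dimensional Heisenberg group $N$ consists of the transformations
$$(a,c)\colon(z,w)\mapsto\big(z+a,\ w+h(z,a)+\tfrac12h(a,a)+ic\big),\qquad a\in\mathbb C^2,\ c\in\mathbb R,$$
of $\mathbb C^3$. They satisfy $(a,c)(a',c')=(a+a',\,c+c'+\mathrm{Im}\,h(a',a))$, so $\Gamma_N=\Lambda\times\mathbb Z$ is a lattice.

Let $M=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, with eigenvalues $\mu>1$ and $\mu^{-1}$. For $\mathrm{Re}\,\omega\ne0$ put
$$\phi_t(z,w)=(M^tz,\ w+t\omega).$$
Then $\phi_t(a,c)\phi_t^{-1}=(M^ta,c)$. The completely solvable group $G=N\rtimes\mathbb R$ and its lattice $\Gamma=\Gamma_N\rtimes\mathbb Z$ do not depend on $\omega$. (The Lie algebra occurs in the classification [FOU].)

The group $G$ acts simply transitively and holomorphically on $\mathbb C^3$, and it preserves $dz_1\wedge dz_2\wedge dw$. So $X_\omega=\Gamma\backslash\mathbb C^3$ is $\Gamma\backslash G$ with an invariant complex structure, and its canonical bundle is trivial.

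**Resonance.** The first term of the socle series is the centre $\mathbb RZ\subset\mathfrak g'$, where $\exp Z=(0,1)$. We have $\Delta=\mathbb Z\,(\log\mu)\,dt$ and $dt(JZ)=-1/\mathrm{Re}\,\omega$. Hence Theorem A applies unless $2\pi\,\mathrm{Re}\,\omega\in\mathbb Q\log\mu$.

**Theta classes.** Put $A=\mathbb C^2/\Lambda$ and $P=\Gamma_N\backslash\mathbb C^3$. Then $p\colon P\to A$ is the $\mathbb C^*$-bundle of the Appell–Humbert line bundle $L=L(2h,1)$, with fibre coordinate $e^{2\pi w}$. Also $X_\omega=P/\langle\phi_1\rangle$.

Local functions on $P$ of the form $\vartheta(z)e^{-2\pi kw}$ are the local sections of $L^k$. For $k\ge1$, Mumford's index theorem [Mu, §16] gives
$$H^0(A,L^k)=0,\qquad\dim H^1(A,L^k)=4k^2.$$
The theta group of $L^k$ is generated by scalars and the elements $(a,c)$ with $a\in\frac1{2k}\Lambda$. It acts irreducibly on $H^1(A,L^k)$, because its irreducible representation of weight one has dimension $4k^2$ [Mu, §23].

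Let $M^*$ be the operator on $H^1(A,L^k)$ induced by $\vartheta(z)\mapsto\vartheta(Mz)$, and let $k$ be a power of $2$. We have $M^3=\begin{pmatrix}13&8\\8&5\end{pmatrix}\equiv I\pmod 4$, so $M^{3k}\equiv I\pmod{4k}$.

Conjugation by $M^{3k}$ thus sends a generator $(a,c)$ to $(a+b,c)$ with $b\in2\Lambda$. The two differ by an element of $\Lambda\times\frac1k\mathbb Z$, which acts trivially on $L^k$. By Schur's lemma, $(M^*)^{3k}$ is a nonzero scalar. So $M^*$ is diagonalizable with at most $3k$ eigenvalues, and some eigenvalue $\nu$ has multiplicity at least $4k/3$.

The forms that transform like $e^{-2\pi kw}$ under the circle action make up a direct summand $\mathcal E_k$ of $p_*\Omega^1_P$. It fits into an exact sequence
$$0\to L^k\otimes\langle dz_1,dz_2\rangle\to\mathcal E_k\to L^k\to0 .$$
Since $H^0(A,L^k)=0$, we obtain $\phi_1$-equivariant injections
$$H^1(A,L^k)\otimes\langle dz_1,dz_2\rangle\hookrightarrow H^1(A,p_*\Omega_P^1)\hookrightarrow H^1(P,\Omega^1_P).$$
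On the first space, $\phi_1^*$ has eigenspaces of dimension at least $4k/3$ for both eigenvalues $e^{-2\pi k\omega}\nu\mu^{\pm1}$.

Choose the sign so that $|\nu\mu^{\pm1}|\ne1$, and choose $\omega$ with $e^{2\pi k\omega}=\nu\mu^{\pm1}$. Then $\mathrm{Re}\,\omega\neq0$. For the infinite cyclic covering $P\to X_\omega$, the Cartan–Leray sequence shows that $H^1(X_\omega,\Omega^1)$ surjects onto the $\phi_1$-invariants of $H^1(P,\Omega^1_P)$. Hence
$$h^{1,1}(X_\omega)\ge 4k/3 .$$
Since $k$ is an arbitrary power of $2$, the theorem follows. ∎
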